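# Field concentration between two balls of arbitrary conductivities and radii in dimensions n ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Yun determined the blow-up rate of the electric field between two nearly touching, perfectly conducting balls, including its dependence on the radii. We determine the size of the field for every pair of conductivities in $[0,\infty]$, every pair of radii and every distance, in each dimension $n\ge3$. The upper and lower bounds agree up to constants depending only on $n$. We also find the leading term of the field in the gap when the distance and the conductivities degenerate at arbitrary relative rates.

## 1. Introduction

Let $n\ge3$, and write $x=(x',z)$ and $\rho=|x'|$. Let $D_i=B(c_i,r_i)$, $i=1,2$, be balls centred on the $z$-axis at distance $\varepsilon>0$ from each other. Let $\Sigma$ be the open shortest segment joining them. Put $\sigma=k_i$ in $D_i$ and $\sigma=1$ in $D^e=\mathbb R^n\setminus\overline{D_1\cup D_2}$. For an entire harmonic function $H$, consider
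$$\operatorname{div}(\sigma\nabla u)=0\ \text{ in }\mathbb R^n,\qquad u-H=O(|x|^{1-n}).\tag{1}$$
As usual, $k_i=\infty$ means that $u$ is constant on $\partial D_i$ with zero total flux, and $k_i=0$ means that $\partial_\nu u=0$ there. Set $r_*=r_1r_2/(r_1+r_2)$.

### Known results

**Perfect conductors.** For $k_1=k_2=\infty$, Bao, Li and Yin [3] found the blow-up rates $(\varepsilon|\log\varepsilon|)^{-1}$ for $n=3$ and $\varepsilon^{-1}$ for $n\ge4$. Lim and Yun [17] showed that for balls the prefactor is comparable to $r_*$, once $\varepsilon$ is sufficiently small. For a uniform field perpendicular to the axis they obtained the bound $C\max(r_1/r_2,r_2/r_1)$, and left its sharpness open. Asymptotic formulas for $n=3$ followed in [11, 14, 16].

**Insulators.** For $k_1=k_2=0$ the optimal rate is $\varepsilon^{-s_n/2}$, where
$$s_n=\tfrac12\Big(n+1-\sqrt{(n+1)^2-8}\Big).$$
This is due to Dong, Li and Yang [6], after Yun [21] had found the rate on $\Sigma$ for $n=3$. The survey [8] notes that a precise asymptotic expansion is still missing in this case. For $k_1=0$ and $k_2=\infty$, the field in the gap stays bounded (Dong and Yang [7]).

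**Finite conductivities.** For fixed $k_i\in(0,\infty)$ the field is bounded independently of $\varepsilon$, by Li and Vogelius [13]; see also [12]. They asked how the bound depends on the conductivities. For two discs in the plane this was answered in [1, 2, 5, 7, 10]. For $n=3$, the formal analysis of Batchelor and O'Brien [4] identified $k^2\varepsilon/r$ as the relevant parameter for large $k$. Recent work treats finite conductivities with imperfect interfaces [9], and three-dimensional elastic inclusions whose contrast exceeds a negative power of $\varepsilon$ [15]. To my knowledge, no estimate for (1) that is sharp jointly in $\varepsilon,k_1,k_2$ has been proved in any dimension $n\ge3$.

### Results

Define
$$\eta_\parallel=\min\Big\{1,\sqrt{\varepsilon/r_*}+\frac1{k_1}+\frac1{k_2}\Big\},\qquad \eta_\perp=\min\Big\{1,\sqrt{\varepsilon/r_*}+k_1+k_2\Big\},$$
$$M_\parallel=\begin{cases}\dfrac1{\eta_\parallel^{2}\log(e/\eta_\parallel)},&n=3,\\[3mm] \eta_\parallel^{-2},&n\ge4,\end{cases}\qquad\qquad M_\perp=\eta_\perp^{-s_n}.$$
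Put $\bar\sigma=\max(1,\sigma)$, so that $\bar\sigma|\nabla u|$ controls both the field and the current. Unless stated otherwise, the constants $c$, $C$ and those implied by $\asymp$ **depend only on $n$**.

**Theorem 1.** Let $\varepsilon,r_1,r_2,k_1,k_2\in(0,\infty)$ be arbitrary.

**(a)** If $H=a'\cdot x'+a_nz$, then
$$\|\nabla u\|_{L^\infty(D^e)}\asymp\|\bar\sigma\nabla u\|_{L^\infty(\mathbb R^n)}\asymp M_\parallel|a_n|+M_\perp|a'|.$$

**(b)** Let $\Omega$ be a ball centred on the axis and containing both balls $B(c_i,2r_i)$. Let $u$ be any solution of $\operatorname{div}(\sigma\nabla u)=0$ near $\overline\Omega$, and put $G=\sup_{\partial\Omega}|\nabla u|$. Let $u^\parallel$ be the average of $u$ over rotations about the axis, and let $u^\perp=u-u^\parallel$. Then
$$\|\bar\sigma\nabla u^\parallel\|_{L^\infty(\Omega)}\le CM_\parallel G,\qquad \|\bar\sigma\nabla u^\perp\|_{L^\infty(\Omega)}\le CM_\perp G.$$

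**(c)** Let $B$ be the smallest ball containing $D_1\cup D_2$, and let $3B$ be its concentric triple. For every $H$, the solution of (1) satisfies
$$\|\nabla(u-H)\|_{L^\infty(\mathbb R^n)}\le C(M_\parallel+M_\perp)\|\nabla H\|_{L^\infty(3B)}.$$

With the norms of the solution restricted to $D^e$, these statements hold for all $k_1,k_2\in[0,\infty]$.

The case $k_1=k_2=\infty$ contains the gradient estimates of [17]. It removes the smallness assumption on $\varepsilon$ and shows that the factor $\max(r_1/r_2,r_2/r_1)$ is unnecessary. The case $k_1=k_2=0$ gives the rate of [6], with its dependence on the radii.

The main new content is the whole range between these extremes. For example, take $k_1=k_2=k$ and a uniform applied field. The best $\varepsilon$-independent bound for $\|\nabla u\|_\infty/|\nabla H|$ has the following order:

| | $n=3$ | $n\ge4$ |
|---|---|---|
| $k\to\infty$ | $k^2/\log k$ | $k^2$ |
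| $k\to0$ | $k^{-(2-\sqrt2)}$ | $k^{-s_n}$ |

This answers the question of Li and Vogelius for two balls.

We treat two cases in parallel, with the following notation.

| case | $H$ | $E$ | $b$ | $\beta_i$ | $\eta,\ M$ |
|---|---|---|---|---|---|
| $\parallel$ | $z$ | $\partial_zu$ | $n-1$ | $1/k_i$ | $\eta_\parallel,\ M_\parallel$ |
| $\perp$ | $x_1$ | $\partial_{x_1}u$ | $1$ | $k_i$ | $\eta_\perp,\ M_\perp$ |

Let $s\le s'$ be the roots of $s(n+1-s)=2b$. Thus $(s,s')=(2,n-1)$ in case $\parallel$, and $s=s_n\in(0,1)$ in case $\perp$. The roots coincide only in case $\parallel$ with $n=3$.

**Theorem 2.** Fix $n$, the ratio $r_1/r_2$, and one of the two cases. Put $\lambda=\sqrt{2\varepsilon/r_*}$ and $\kappa=2(\beta_1+\beta_2)$, where $\beta_i\ge0$. Put $\ell=\log(1/\eta)$ if $s=s'$, and $\ell=1$ otherwise. There is a constant $\mathcal A>0$, independent of $\varepsilon,k_1,k_2$, such that, as $\eta\to0$ in any manner,
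$$E=\frac{\mathcal A+o(1)}{\ell}\int_0^\infty e^{-\kappa v}\Big(\frac{\sinh\lambda v}{\lambda}\Big)^{s-1}\frac{dv}{(\cosh\lambda v)^{s'}}\qquad\text{uniformly on }\Sigma .$$

### Method

Both cases reduce to one problem in $\mathbb R^{n+2}$ whose unknown, restricted to $\Sigma$, is the field itself (Section 2). In the singular regime its reflection series has positive coefficients. This lets us control the series by an ordinary differential equation (Section 3). A gradient estimate that is independent of the contrast (Section 4) then gives Theorem 1.

Several ingredients are classical. The shift of dimension is Weinstein's correspondence principle [20]. Repeated reflection is the method of [17]. Continuum approximations of image series appear, at a formal level, in [18, 19]. Tangential differentiation in layered media is used in [12].

Until the end of Section 5 we assume $0<k_i<\infty$. We use, only qualitatively, the standard fact that weak solutions of transmission problems across disjoint spheres are continuous and smooth up to the spheres from each side.

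## 2. One problem in dimension n + 2

We also write $D_i$ for the balls in $\mathbb R^d$ with the same centres and radii, and $\rho$ for the distance to the axis. Let $\beta=\beta_i$ in $D_i$ and $\beta=1$ outside, and put $\bar\beta=\max(1,\beta)$. On $\partial D_i$ define
$$\mathcal B_iv=\beta_i(r_i\partial_\nu^-v+bv)-(r_i\partial_\nu^+v+bv).$$
Here $\nu$ points out of $D_i$, and $-$, $+$ denote the inner and outer limits.

We say that $v$ *solves* $P_d(b,\beta)$ if it is continuous, harmonic off the spheres, smooth up to them from each side, and satisfies $\mathcal B_1v=\mathcal B_2v=0$. The conductivity equation is $P_n(0,\sigma)$.

Let $b\in\{1,n-1\}$, let $\chi(\rho,z)$ be axisymmetric in $\mathbb R^{n+2}$, and put $w=\rho^b\chi$. Since $\partial_\nu\rho=\rho/r_i$, we have for $\rho>0$
$$\rho^b\Delta\chi=w_{\rho\rho}+w_{zz}+\frac{n-2b}{\rho}w_\rho-\frac{b(n-1-b)}{\rho^2}w,\qquad \rho^b\mathcal B_i\chi=r_i(\beta_i\partial^-_\nu w-\partial_\nu^+w).\tag{2}$$

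**Lemma 3.** Let $\chi$ be axisymmetric and continuous, harmonic in the $D_i$, superharmonic outside them, and $C^1$ near each sphere from each side. Assume $\mathcal B_i\chi\ge0$ for $i=1,2$.

If $\chi\ge0$ on the boundary of a ball that is centred on the axis and contains $\overline{D_1\cup D_2}$, then $\chi\ge0$ in that ball. The same conclusion holds in $\mathbb R^{n+2}$ if $\min(\chi,0)=O(|x|^{-n})$ at infinity.

*Proof.* Otherwise $w$ attains a negative minimum at a point with $\rho>0$; in the whole space this uses $b<n$. The zeroth-order coefficient in (2) is nonpositive, and each of the three regions meets the axis, where $w=0$. By the strong maximum principle, the point lies on some $\partial D_i$. There $\partial^+_\nu w\ge0$, and Hopf's lemma gives $\partial_\nu^-w<0$. This contradicts $\mathcal B_i\chi\ge0$. ∎

### The reduction

In case $\perp$, symmetry shows that the solution for $H=a'\cdot x'$ has the form $(a'\cdot x')\chi(\rho,z)$. Direct substitution shows that $\chi$ solves $P_{n+2}(1,\sigma)$ off the axis.

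In case $\parallel$, let $u$ be any axisymmetric solution of the conductivity equation. Define its stream function $\psi$ by
$$\psi_\rho=(n-1)\rho^{n-2}\sigma u_z,\qquad \psi_z=-(n-1)\rho^{n-2}\sigma u_\rho,\qquad\psi|_{\rho=0}=0.\tag{3}$$
Then $\operatorname{div}_{\rho,z}(\sigma^{-1}\rho^{2-n}\nabla\psi)=0$. By (2), the function $\chi=\rho^{1-n}\psi$ solves $P_{n+2}(n-1,1/\sigma)$ off the axis. Moreover
$$\sigma u_z=\chi+\frac{\rho\chi_\rho}{n-1},\qquad \sigma u_\rho=-\frac{\rho\chi_z}{n-1}.\tag{4}$$

In both cases $\chi$ and $\rho\nabla\chi$ are locally bounded. The axis has codimension $n+1\ge4$ in $\mathbb R^{n+2}$. Hence $\chi\in H^1_{\rm loc}$ is a weak solution across the axis, and so it solves the problem there too.

Let $X$ denote the function $\chi$ belonging to the unit uniform field. We write $X_\parallel$ or $X_\perp$ when the case matters. Then $X=1+O(|x|^{-n})$. In case $\parallel$ this follows by integrating (3) along a meridian of a large sphere, starting from the nearer pole. For $H=a'\cdot x'+a_nz$ we have
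$$\nabla u=(a'X_\perp,\ a_nX_\parallel)\quad\text{on }\Sigma.\tag{5}$$

Put $q_i=\min\{1,(r_i/|x-c_i|)^n\}$. Lemma 3 gives $X\ge0$. The ordinary maximum principle outside the balls then gives $X\ge1-q_1-q_2$. Hence
$$X\ge 3/4\quad\text{outside }B(c_1,2r_1)\cup B(c_2,2r_2).\tag{6}$$

The central estimate is the following.

**Proposition 4.** In both cases, $\bar\beta X\le CM$ in $\mathbb R^{n+2}$. If $\beta_1,\beta_2\le1$, then also $X\ge cM$ on $\Sigma$.

### Reflection in one sphere

Throughout, $\{i,j\}=\{1,2\}$. Write $X=1+X_1+X_2$, where $X_i$ is a single layer potential on $\partial D_i$. Expand $1+X_j=\sum_{l\ge0}F_{i,l}$ in harmonic polynomials homogeneous of degree $l$ about $c_i$. Separation of variables shows that $\mathcal B_iX=0$ is equivalent to
$$X_i=\sum_l\mu_{i,l}F_{i,l}\ \text{ in }D_i,\qquad X_i=\sum_l\mu_{i,l}\Big(\frac{r_i}{|x-c_i|}\Big)^{2l+n}F_{i,l}\ \text{ outside }D_i,\tag{7}$$
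where
$$\mu_{i,l}=\frac{(1-\beta_i)(l+b)}{l+n-b+\beta_i(l+b)}=\tau_i\frac{l+b}{l+n-b_i},\qquad \tau_i=\frac{1-\beta_i}{1+\beta_i},\quad b_i=\frac{b+\beta_i(n-b)}{1+\beta_i}.\tag{8}$$
Note that $1\le b_i\le n-1$. In $D_i$ we have $X=\sum(1+\mu_{i,l})F_{i,l}$, and
$$\frac{\mu_{i,l}}{1+\mu_{i,l}}=(1-\beta_i)\frac{l+b}{2l+n},\qquad(1+\beta_i)(1+\mu_{i,l})=\frac{2l+n}{l+n-b_i}.$$
For $\gamma\ge1$, the multiplier $1/(l+\gamma)$ is the operator $F\mapsto\int_0^1t^{\gamma-1}F(c_i+t(x-c_i))\,dt$. It does not increase the supremum norm on $D_i$. Using the first identity in $D_i$ and the second in $D_j$, we obtain
$$\sup_{\mathbb R^{n+2}}|X_i|\le C\sup_{D_i}\bar\beta X,\qquad \sup_{D_j}\bar\beta X\le C\sup_{D_j}|1+X_i|.\tag{9}$$
So a bound for $\bar\beta X$ in one ball gives a bound everywhere.

### Proof of Proposition 4 when max(β₁, β₂) > 1

Here $M=1$. Relabel so that $\beta_1\le\beta_2$. By (9), it suffices to bound $\bar\beta X$ in $D_1$.

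Suppose first that $\beta_1>1$. Take
$$V=1-A\max(q_1,q_2),\qquad A=\frac{(\beta_1-1)b}{n+(\beta_1-1)b}.$$
Then $V$ is superharmonic outside the balls, and $\mathcal B_iV=(\beta_i-1)b(1-A)-nA\ge0$. Lemma 3 gives $X\le V$. Thus $X\le1-A\le n/\beta_1$ in $D_1$.

Suppose now that $\beta_1\le1<\beta_2$. Take $V=1+Aq_1$ with $A=b/(n-b)\le b$. Then $\mathcal B_1V=\beta_1b(1+A)\ge0$. On $\partial D_2$,
$$2(x-c_1)\cdot(x-c_2)=|x-c_1|^2+r_2^2-|c_1-c_2|^2\le|x-c_1|^2-r_1^2 .$$
It follows that
$$r_2\partial_\nu q_1\ge-\tfrac n2q_1(1-q_1^{2/n})\ge q_1\log q_1\ge-1 .$$
Hence $\mathcal B_2V\ge(\beta_2-1)(b-A)\ge0$, and Lemma 3 gives $X\le V\le n$. ∎

## 3. Proof of Proposition 4 when β₁, β₂ ≤ 1

Rescale and relabel so that $r_*=1$ and $r_2\le r_1$. Then $1/r_1+1/r_2=1$ and $1<r_2\le2$.

### 3.1. A positive series on the axis

Parametrize the axis in $D_i$ by the depth $y$ below the pole facing the gap. By (7), reflection in $\partial D_i$ sends $f(y)=\sum a_l(1-y/r_i)^l$ to the following function of the depth in $D_j$:
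$$T_if(y)=\sum_l\mu_{i,l}\,a_l\,t_i(y)^{l+n},\qquad t_i(y)=\frac{r_i}{r_i+\varepsilon+y}.$$
We solve
$$f_j=1+T_if_i\qquad(\{i,j\}=\{1,2\})\tag{10}$$
by iteration, starting from $f_1=f_2=1$. The iteration also makes sense when $\varepsilon=0$ or $\beta_i=0$.

We have $\mu_{i,l}\ge0$, and $t_i$ is a power series in $1-y/r_j$ with positive coefficients. So the coefficients of the iterates are nonnegative and do not decrease from one step to the next. They are also nonincreasing functions of $\varepsilon,\beta_1,\beta_2$.

To bound the iterates, note that $\mu_{i,l}\le1+\frac{n-2}{l+1}$. If all $a_l\ge0$, then for $y>0$ and $t=r_i/(r_i+y)$,
$$T_if(y)\le\overline T_if(y):=t^nf\big(r_i(1-t)\big)+(n-2)t^{n-1}\int_0^tf\big(r_i(1-v)\big)\,dv .$$
The operator $\overline T_i$ preserves pointwise order, and $\overline T_i1=(n-1)t^n$. By Bernoulli's inequality,
$$\overline T_i(y^{-2})=y^{-2}t^{n-2}\big(1+(n-2)(1-t)\big)\le y^{-2}\,t(2-t)=y^{-2}-(r_i+y)^{-2}.$$
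Put $\bar f_1=1+4n^2y^{-2}$ and $\bar f_2=n+4n^2y^{-2}$. Then $\bar f_2\ge1+\overline T_1\bar f_1$. Also $\bar f_1\ge1+\overline T_2\bar f_2$, because $t^n\le4(r_2+y)^{-2}$ when $i=2$. Hence the iteration converges to a solution of (10) satisfying
$$1\le f_i(y)\le n+4n^2y^{-2}\qquad(0<y\le r_i).\tag{11}$$

By (10), $f_i$ extends to $y>-\varepsilon$. It is completely monotone there, that is, $(-1)^pf_i^{(p)}\ge0$ for all $p\ge0$.

Now let $\varepsilon>0$. Rearranging nonnegative terms in (10) shows that the power series of $f_i$ in $1-y/r_i$ has radius of convergence greater than $1$. In particular, (10) is smooth up to $y=-\varepsilon$.

A zonal harmonic attains its maximum modulus at the poles. Therefore $f_i$ is the axial trace of an axisymmetric function $F_i$ that is harmonic near $\overline D_i$. Define $X_i$ from $F_i$ by (7). An axisymmetric harmonic function is determined by its axial trace, so (10) gives $F_j=1+X_i$. Thus $1+X_1+X_2$ solves $P_{n+2}(b,\beta)$. By Lemma 3 it equals $X$.

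Set
$$h=f_1+f_2-1 .$$
We have $|X_i|\le(n-1)f_i(0)$. At the point of $\Sigma$ at distance $y$ from $D_1$, we have $X=f_1(-y)+f_2(y-\varepsilon)-1$. Therefore
$$X\le Ch(0)\ \text{ in }\mathbb R^{n+2},\qquad h(0)\le X\le h(-\varepsilon)\ \text{ on }\Sigma.\tag{12}$$

It remains to prove $h(0)\asymp M$. It suffices to do so when $\eta=\sqrt\varepsilon+\beta_1+\beta_2\le\eta_0$, for a small $\eta_0(n)\le1/10$. Indeed, monotonicity in $\varepsilon,\beta_1,\beta_2$ then gives $1\le h(0)\le C$ for $\eta\ge\eta_0$.

### 3.2. A differential equation for h

Write $t=t_i(y)$ and $Y=r_i(1-t)=t(y+\varepsilon)$. Differentiate (10) term by term and use $(l+n-b_i)\mu_{i,l}=\tau_i(l+b)$. This gives the exact identity
$$f_j'(y)=\tau_it^{n+2}f_i'(Y)-\frac t{r_i}\Big[b_i\big(f_j(y)-1\big)+\tau_ib\,t^nf_i(Y)\Big].\tag{13}$$

**Lemma 5.** For $p\ge0$ and $y\ge0$, we have $|h^{(p)}(y)|\le C_p(y+\eta)^{-p}h(y/2)$. The same bound holds for $|f_i^{(p)}(y)|$.

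*Proof.* Since $|f_i^{(p)}|\le|h^{(p)}|$, it is enough to treat $h$. Let $W_p(y)=\max_i|f_i^{(p)}(y)|$, which is decreasing in $y$. For $p\ge1$ let $Q_p=W_0(0)+\dots+W_{p-1}(0)$. Differentiating (13) $p-1$ times, with $t'=-t^2/r_i$ and $Y'=t^2$, gives
$$|f_j^{(p)}(y)|\le\tau_i|f_i^{(p)}(Y)|+C_pQ_p\qquad(y\ge0).\tag{14}$$

First use (14) at $y=0$ for both values of $i$. Since $1-\tau_1\tau_2\ge\max_i\beta_i$, we get $W_p(0)\le C_pQ_p/\max_i\beta_i$.

Next, for $0\le y\le\sqrt\varepsilon/2$ we have $Y\ge(y+\varepsilon)-(y+\varepsilon)^2\ge y+\varepsilon/2$. In this range (14) gives $W_p(y)\le W_p(y+\varepsilon/2)+C_pQ_p$. Complete monotonicity gives $W_p(y)\le W_{p-1}(0)/y$. After $\lceil\varepsilon^{-1/2}\rceil$ steps we obtain
$$W_p(0)\le W_p(\sqrt\varepsilon/2)+C_p\varepsilon^{-1/2}Q_p\le C_p\varepsilon^{-1/2}Q_p .$$

Together these bounds give $W_p(0)\le C_pQ_p/\eta$. By induction, $W_p(0)\le C_p\eta^{-p}h(0)$. In particular $h\ge h(0)/2$ on $[0,c\eta]$, and the lemma follows on that interval.

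For $y\ge c\eta$, Taylor's formula at $y$ and complete monotonicity give $h(y/2)\ge|h^{(p)}(y)|(y/2)^p/p!$. ∎

Define
$$L=y^2\partial_y^2+(n+2)y\partial_y+2b=(y\partial_y+s)(y\partial_y+s').$$
Recall that $\lambda^2=2\varepsilon$ and $\kappa=2(\beta_1+\beta_2)$.

**Lemma 6.** On $[0,1/2]$ we have $Lh=S+R$, where $S=\lambda^2h''-\kappa h'$ and
$$0\le S\le\frac{C\eta}{y+\eta}\,h(y/4),\qquad|R|\le C(y+\eta)\,h(y/4).$$

*Proof.* The bounds for $S$ follow from complete monotonicity and Lemma 5.

Put $\delta=y+\eta$ and $g=h(y/4)$. We have $Y\ge y/2$, and $|f_i^{(p)}|\le C\delta^{-p}g$ on $[y/2,\infty)$ for $p\le3$. Moreover
$$Y-y=\varepsilon-\frac{y^2}{r_i}+O(\delta^3),\qquad\tau_it^{n+2}=1-2\beta_i-\frac{(n+2)y}{r_i}+O(\delta^2),\qquad b_i=b+O(\delta).$$
Taylor expansion of (13) at $y$ gives
$$f_i'-f_j'=\Big(\frac{y^2}{r_i}-\varepsilon\Big)f_i''+\Big(2\beta_i+\frac{(n+2)y}{r_i}\Big)f_i'+\frac b{r_i}h+O(\delta g).\tag{15}$$
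The right side is $O(g)$, so $f_i'=h'/2+O(g)$. Differentiating (13) once gives
$$f_j''(y)=\tau_it^{n+4}f_i''(Y)+O(g/\delta)=f_i''(y)+O(g/\delta),$$
so $f_i''=h''/2+O(g/\delta)$.

Substitute these two relations into the right side of (15) and add over $i=1,2$. The left sides cancel. Since $1/r_1+1/r_2=1$, the result is
$$(y^2-\lambda^2)h''+\big((n+2)y+\kappa\big)h'+2bh=O(\delta g).\qquad∎$$

### 3.3. The size of h(0)

For $v\ge1$ let $K(v)=\int_1^vw^{s-s'-1}dw$. This function is increasing, and it satisfies $K(v)\le\log v$ and $K(vw)\le K(v)+K(w)$. It equals $\log v$ if $s=s'$, and is bounded otherwise.

Integrating the factored form of $L$ twice shows that every $\varphi\in C^2[0,y]$ satisfies
$$y^s\varphi(y)=\int_0^yK(y/x)\,x^{s-1}L\varphi(x)\,dx.\tag{16}$$
The boundary terms at $0$ vanish because $s>0$.

For $\eta\le y\le1/2$ put
$$m=\eta^sh(0),\qquad\Lambda(y)=1+K(y/\eta),\qquad U(y)=m+\sup_{\eta\le x\le y}\frac{x^sh(x)}{\Lambda(x)}.$$
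Apply (16) to $h$, use Lemma 6, and split the integral at $x=\eta$.

For $x\le\eta$ we use $h\le h(0)$ and
$$\int_0^\eta K(y/x)x^{s-1}dx\le C\eta^s\Lambda(y).$$
For $x\ge\eta$ we use $x^sh(x/4)\le C\Lambda(x)U(x)$. In the term containing $S$ we bound $K(y/x)$ by $\Lambda(y)$. In the term containing $R$ we bound $K(y/x)\Lambda(x)$ by $\Lambda(y)\log(y/x)$. This yields
$$U(y)\le Cm+C\int_\eta^y\Big(\frac{\eta\Lambda(x)}{x^2}+\log\frac1x\Big)U(x)\,dx .$$
The bracket has integral at most $C$ over $[\eta,1/2]$. Gronwall's inequality gives $U\le Cm$, that is,
$$y^sh(y)\le Cm\Lambda(y)\qquad(\eta\le y\le1/2).\tag{17}$$
With $U\le Cm$, the same splitting gives
$$\int_0^yK(y/x)x^{s-1}|R|\,dx\le Cm\Lambda(y)\Big(\eta+\int_0^y\log\frac yx\,dx\Big)\le Cy\,m\Lambda(y).\tag{18}$$

For the lower bound, take $c$ and $\eta_0$ small. For $x\le c\eta$, Lemmas 5 and 6 give
$$S=Lh-R\ge2bh-(n+2)x|h'|-C\eta h(0)\ge h(0).\tag{19}$$
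Since $S\ge0$ everywhere, for $2\eta\le y\le1/2$ we get
$$\int_0^yK(y/x)x^{s-1}S\,dx\ge cmK(y/\eta)\ge c'm\Lambda(y).$$

Fix $y_0=y_0(n)$ so small that the right side of (18) at $y_0$ is at most half of this lower bound. Then take $\eta_0\le y_0/2$. Together with (16) and (17), we obtain
$$m\Lambda(y_0)\asymp y_0^sh(y_0)\asymp1,$$
where the last step is (11). Hence $h(0)\asymp\eta^{-s}/\Lambda(y_0)\asymp M$. By (12), Proposition 4 is proved. ∎

## 4. A gradient estimate independent of the contrast

Let $Q=\{(\xi,t)\in\mathbb R^{d-1}\times\mathbb R:|\xi|<1,\ |t|<1\}$. Let $t_1<t_2$, with one of the two equal to $0$. In the next lemma, $\beta(t)$ equals $\beta_1$, $1$, $\beta_2$ on $t<t_1$, $t_1<t<t_2$, $t>t_2$ respectively.

**Lemma 7.** Let $w$ be a continuous, piecewise smooth weak solution in $Q$ of
$$\partial_t(\beta\alpha\,\partial_tw)+\beta Pw=0,\qquad Pw=\operatorname{div}_\xi(A\nabla_\xi w)+a_0w.$$
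Assume that $\alpha,A,a_0$ are bounded together with their derivatives of each order, and that $\alpha$ and the symmetric matrix $A$ are uniformly positive. Then both one-sided limits at the origin satisfy
$$\bar\beta|\nabla w|(0)\le C\sup_Q\bar\beta|w| .$$
Here $C$ depends only on $d$ and on the bounds for $\alpha,A,a_0$. It does not depend on $\beta_1,\beta_2,t_1,t_2$.

*Proof.* Normalize so that $\bar\beta|w|\le1$. Call a function *tame* on a set of values of $t$ if it and each of its $\xi$-derivatives are bounded on that set for $|\xi|\le r$, for every $r<1$. The bounds may depend only on $r$, the order of the derivative, and the data allowed in the statement.

Choose $t_-\in(-0.9,-0.5)$ and $t_+\in(0.5,0.9)$ at distance at least $1/20$ from $t_1$ and $t_2$. By interior estimates, $w$ is tame at $t_\pm$. The points $t_1,t_2$ divide $[t_-,t_+]$ into at most three closed *layers*. Only the middle layer, which lies in $[t_1,t_2]$, can be shorter than $1/20$. Steps 1 and 2 below use only $|w|\le1$.

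*Step 1: $w$ is tame on $[t_-,t_+]$.* Let $J$ be an interval made of layers, and suppose that $w$ is tame at its endpoints. We show by induction on the number of layers that $w$ is tame on $J$.

Let $w_-(\xi)$ and $w_+(\xi)$ be the endpoint values, and put
$$g=w_-+(w_+-w_-)\frac{\int_{\min J}^t(\beta\alpha)^{-1}}{\int_J(\beta\alpha)^{-1}} .$$
The denominator is at least $c\int_J\beta^{-1}$, and each $\xi$-derivative of either integral is $O(\int_J\beta^{-1})$. So $g$ is tame. The function $v=w-g$ vanishes at the endpoints of $J$ and solves
$$\partial_t(\beta\alpha\,\partial_tv)+\beta Pv=-\beta Pg.$$

Apply $\partial_\xi^\gamma$ and test with $\zeta(\xi)^2\partial^\gamma_\xi v$, where $\zeta$ is a cutoff. Every term carries the weight $\beta(t)$, so
$$\int\beta\zeta^2|\nabla\partial_\xi^\gamma v|^2\le C\int_{\operatorname{supp}\zeta\times J}\beta\Big(1+\sum_{|\gamma'|<|\gamma|}|\nabla\partial_\xi^{\gamma'}v|^2\Big).$$
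By induction on $|\gamma|$,
$$\int_{\{|\xi|<r\}\times J}\beta|\nabla\partial^\gamma_\xi v|^2\le C_{\gamma,r}\int_J\beta\,dt .$$

Some layer $J'$ carries at least a third of $\int_J\beta\,dt$. Since $\beta$ is constant on $J'$, for every $p$ we get
$$\frac1{|J'|}\int_{J'}\Big(\|v\|^2_{H^p(|\xi|<r)}+\|\partial_tv\|^2_{H^p(|\xi|<r)}\Big)dt\le C_{p,r}.$$
As $|J'|\le2$, this bounds $\sup_{t\in J'}\|v\|_{H^p(|\xi|<r)}$. By Sobolev embedding, $w$ is tame on $J'$. The remaining parts of $J$ have fewer layers and tame endpoint values, which completes the induction.

*Step 2: on each layer $J$, the function $|J|\,\partial_tw$ is tame.* For $t_0,t\in J$,
$$(\alpha\partial_tw)(t)=(\alpha\partial_tw)(t_0)-\int_{t_0}^tPw .$$
Divide by $\alpha$ and integrate over $t\in J$. By Step 1, $(\alpha\partial_tw)(t_0)\int_J\alpha^{-1}$ is tame, which proves the claim.

*Step 3: the flux $F=\beta\alpha\,\partial_tw$ is tame on the middle layer, after restriction to $|\xi|<1/2$.* The flux is continuous across the interfaces, and $\partial_tF=-Pw$ in the middle layer. Let $\theta$ be the length of that layer.

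If $\theta\ge1/20$, apply Step 2. Otherwise both outer layers are present. If some $\beta_i\le1$, then $F$ is tame on that outer layer by Step 2, and hence on the middle layer.

It remains to treat $\theta<1/20$ and $\beta_*=\min(\beta_1,\beta_2)>1$. We have $|w|\le1/\beta_*$ for $t\notin(t_1,t_2)$. In the middle layer $|\partial_t(\alpha\partial_tw)|\le C$ for $|\xi|\le1/2$, so $|w|\le1/\beta_*+C\theta^2$ there.

Put $\omega=1/\beta_*+\theta$. Then $|w|/\omega\le C$ on $Q\cap\{|\xi|<1/2\}$, and Steps 1 and 2 apply to $w/\omega$ on this cylinder. They show that $\theta F/\omega$ is tame on the middle layer. They also show that $F/(\beta_*\omega)$ is tame on the layer where $\beta=\beta_*$, and hence on the middle layer. The sum of these two functions is $F$.

*Step 4: conclusion.* On the middle side of the origin, the estimate follows from Steps 1 and 3. On the outer side it follows from Steps 1 and 2 if $\beta_i\le1$.

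If $\beta_i>1$, then $\beta_iw$ is bounded by $1$ and solves a uniformly elliptic equation with smooth coefficients in a half-cylinder. Its conormal derivative on $t=0$ is the tame function $F$. The boundary Schauder estimate gives $|\nabla(\beta_iw)(0)|\le C$. ∎

Let $p_1\in D_1$ and $p_2\in D_2$ be the two points on the axis that are inverse to each other with respect to both spheres.

**Proposition 8.** Let $d\in\{n,n+2\}$ and $0\le b\le n$. Let $x_0\in\partial D_i$ and $\varrho=|x_0-p_i|$. If $v$ solves $P_d(b,\beta)$ in $B(x_0,\varrho/2)$, then from both sides
$$\varrho\,\bar\beta|\nabla v|(x_0)\le C\sup_{B(x_0,\varrho/2)}\bar\beta|v| .$$

*Proof.* Take $i=1$ and rescale so that $\varrho=1$. Then $|x_0-p_2|\ge1$. Put
$$\phi(x)=\frac{|x-p_1|\,|x-p_2|}{|x_0-p_2|}.$$
On $B(x_0,1/2)$, both $\phi$ and $1/\phi$ have uniformly bounded derivatives of each order.

On either sphere $\partial D_j$, and for any point $p$ not on it,
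$$r_j\partial_\nu\log|x-p|=\frac12+\frac{r_j^2-|p-c_j|^2}{2|x-p|^2}.$$
The last term changes sign when $p$ is replaced by its inverse point. Hence $r_j\partial_\nu\log\phi=1$ on both spheres.

It follows that $w=\phi^bv$ has continuous flux $\beta\partial_\nu w$. With $\omega=\phi^{-b}$, it is a weak solution of
$$\operatorname{div}(\beta\omega^2\nabla w)+\beta\,\omega(\Delta\omega)\,w=0 .$$

Apply the inversion centred at $p_2$ that fixes $x_0$. It is an involution, and its derivatives are uniformly bounded on $B(x_0,1/2)$. It maps the two spheres to concentric spheres. The one through $x_0$ has radius $|x_0-p_2|/|p_1-p_2|\ge1/2$.

Let $t$ be the signed distance to this sphere, and let $\xi$ be normal coordinates on it at $x_0$. These coordinates are uniformly smooth on a neighbourhood of fixed size. The Euclidean metric has no mixed $(\xi,t)$ terms in them, and $\beta$ depends only on $t$. After a fixed dilation, Lemma 7 applies to $w$ and gives the result. ∎

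## 5. Proof of Theorem 1

**Part (b).** The modulus of the gradient of a harmonic function is subharmonic. So it suffices to prove the bounds on both sides of the two spheres.

Let $x_0\in\partial D_i$ and $\varrho=|x_0-p_i|\le2r_i$. Then $B(x_0,\varrho/2)\subset B(c_i,2r_i)\subset\Omega$. Since $p_i$ lies on the axis, $\rho\le2\varrho$ on $B(x_0,\varrho/2)$.

*The axisymmetric part.* Let $\psi$ and $\chi$ be associated with $u^\parallel$ by (3). Integrate (3) along a meridian of $\partial\Omega$, starting from the nearer pole. This gives $|\psi|\le CG\rho^{n-1}$, so $|\chi|\le CG$ on $\partial\Omega$.

By (6) and Lemma 3, $|\chi|\le CGX_\parallel$ in the corresponding ball of $\mathbb R^{n+2}$. Proposition 4 gives $\bar\beta|\chi|\le CGM_\parallel$ there. Here $\bar\sigma=\bar\beta\sigma$, so (4) and Proposition 8 give, at $x_0$,
$$\bar\sigma|\nabla u^\parallel|\le\bar\beta\big(|\chi|+\rho|\nabla\chi|\big)\le CGM_\parallel .$$

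*The remaining part.* Let $e$ be a unit vector perpendicular to the axis, and let $R_e$ be the reflection in $e^\perp$. The solution $u-u\circ R_e$ vanishes on $e^\perp$. On $\partial\Omega$ its modulus is at most $\pi G|x\cdot e|$.

The function $(x\cdot e)X_\perp$ also solves the conductivity equation. By (6) and the maximum principle in a half-ball,
$$|u-u\circ R_e|\le CG\,|x\cdot e|\,X_\perp\quad\text{in }\Omega.$$
Any two points with the same $(\rho,z)$ are exchanged by some $R_e$. Hence $|u^\perp|\le CG\rho X_\perp$, and Proposition 4 gives $\bar\sigma|u^\perp|\le CGM_\perp\rho$. Proposition 8, applied to $P_n(0,\sigma)$, yields $\bar\sigma|\nabla u^\perp|(x_0)\le CGM_\perp$.

**Part (a).** The solution for $H=a_nz$ satisfies $u=u^\parallel$, and the solution for $H=a'\cdot x'$ satisfies $u=u^\perp$. Apply (b) to each, and let $\Omega$ exhaust $\mathbb R^n$. This gives the upper bound.

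For the lower bound, note that $\nabla u\to(a',a_n)$ at infinity. If $M_\parallel>1$, then $k_1,k_2>1$, and (5) and Proposition 4 give $|\nabla u|\ge cM_\parallel|a_n|$ on $\Sigma$. If $M_\perp>1$, then $k_1,k_2<1$, and likewise $|\nabla u|\ge cM_\perp|a'|$ on $\Sigma$. These three facts give the lower bound in $D^e$.

**Part (c).** Normalize so that $B$ is the unit ball centred at $0$, $H(0)=0$, and $|\nabla H|\le1$ on $3B$. Take a smooth $\zeta$ that vanishes near $\overline B$ and equals $1$ outside $\frac32B$. Then $v=u-\zeta H$ satisfies
$$\int\sigma|\nabla v|^2=\int v\,\Delta(\zeta H)\le C\|v\|_{L^2(3B\setminus B)} .$$
Hardy's inequality outside $B$ states that
$$\int_{|x|>1}\frac{v^2}{|x|^2}\le\frac4{(n-2)^2}\int_{|x|>1}|\nabla v|^2 .$$
Since $\sigma=1$ outside $B$, it follows that $\|v\|_{L^2(3B\setminus B)}\le C$.

Interior estimates give $|\nabla(u-H)|\le C$ on $\partial(2B)$. By the maximum principle, the same bound holds outside $2B$. Inside $2B$, apply (b) with $\Omega=2B$.

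**Extreme conductivities.** Fix the geometry and let $(k_1,k_2)$ tend to a point of $[0,\infty]^2$. The quantities $M_\parallel$ and $M_\perp$ converge to finite limits. The bounds above control $\bar\sigma\nabla u$ on compact sets, and the decay of $u-H$ is uniform. So a subsequence converges locally uniformly, and smoothly on compact subsets of $D^e$.

The limit is constant on each ball with $k_i=\infty$. It satisfies $\int_{D^e}\nabla u\cdot\nabla\varphi=0$ for every test function $\varphi$ that is constant on each such ball. It is therefore the unique solution of the limiting problem.

The upper bounds, and the lower bounds on $\Sigma$, pass to the limit. For (b), use the same approximation with fixed Dirichlet data on a slightly larger ball. ∎

## 6. Proof of Theorem 2

We use the notation of Section 3, with $r_*=1$ and $r_1,r_2$ fixed. We may assume $\beta_i>0$, since a statement uniform in $\beta_i>0$ passes to $\beta_i=0$ by the limit just described.

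At $y=-\varepsilon$ we have $t=1$ and $Y=0$, so (13) and Lemma 5 give $|h'(-\varepsilon)|\le Ch(0)/\eta$. By (5) and (12),
$$E=(1+O(\eta))\,h(0)\quad\text{on }\Sigma .$$

Put
$$\hat S(\xi)=\frac{S(\eta\xi)}{h(0)},\qquad I=\int_0^{1/2}x^{s-1}S\,dx=m\int_0^{1/(2\eta)}\xi^{s-1}\hat S\,d\xi .$$
Lemma 6 and (17) give
$$0\le\hat S(\xi)\le C(1+\xi)^{-1-s}\log(e+\xi)\qquad\big(0\le\xi\le1/(2\eta)\big).\tag{20}$$
Together with (19), this shows $I\asymp m\asymp1/K(1/\eta)$. We now compute $I$ in two ways.

**Step 1: the outer limit.** Let $h_0$ be the function $h$ obtained from (10) with $\varepsilon=\beta_1=\beta_2=0$. By (11) and monotone convergence, $h(y)\to h_0(y)$ for each fixed $y\in(0,1/2]$.

For such $y$, the ratio $K(y/(\eta\xi))/K(1/\eta)$ tends to $1$ for each $\xi>0$. It is at most $C(1+|\log\xi|)$ for $\xi\le y/\eta$. By (20) and dominated convergence,
$$\int_0^yK(y/x)x^{s-1}S\,dx=I\,K(1/\eta)+o(1).$$
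Hence (16) and (18) give
$$\limsup_{\eta\to0}\big|I\,K(1/\eta)-y^sh_0(y)\big|\le Cy .$$
Since $y$ is arbitrarily small, it follows that
$$I\,K(1/\eta)\to A_0:=\lim_{y\to0}y^sh_0(y),\qquad A_0\asymp1.\tag{21}$$

**Step 2: the inner equation.** For $\lambda,\kappa\ge0$, not both zero, put $\mathsf s=\lambda^{-1}\sinh\lambda v$ and $Z=\cosh\lambda v+y\mathsf s$. When $\lambda=0$ we set $\mathsf s=v$. Define
$$\Phi_{\lambda,\kappa}(y)=\int_0^\infty e^{-\kappa v}\,\mathsf s^{\,s-1}Z^{-s'}dv\qquad(y\ge0).$$
The integrand is at most $2v^{s-1}e^{-(\kappa+\lambda)v}$, and $\mathsf s/Z\le v$. So $\Phi$ is smooth in $y$ and continuous in $(\lambda,\kappa)$.

Using $s+s'=n+1$ and $ss'=2b$, direct differentiation gives
$$(L-\lambda^2\partial_y^2+\kappa\partial_y)\big(e^{-\kappa v}\mathsf s^{\,s-1}Z^{-s'}\big)=\partial_v\big(s'e^{-\kappa v}\mathsf s^{\,s}Z^{-s'-1}\big).$$
The boundary terms at $v=0$ and $v=\infty$ vanish. Thus $\Phi$ solves
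$$(y^2-\lambda^2)\Phi''+\big((n+2)y+\kappa\big)\Phi'+2b\Phi=0.\tag{22}$$

Every solution of (22) in $C^2[0,\infty)$ is a multiple of $\Phi$. Indeed, its Wronskian $W$ with $\Phi$ satisfies $(y^2-\lambda^2)W'=-((n+2)y+\kappa)W$. On each component of $[0,\infty)\setminus\{\lambda\}$, a nonzero solution of this equation is unbounded as $y\to\lambda$. Hence $W=0$.

Next consider $y\to\infty$. If $s<s'$, the substitution $v=w/y$ gives
$$y^s\Phi(y)\to\int_0^\infty w^{s-1}(1+w)^{-s'}dw.$$
If $s=s'=2$, then
$$y^2\Phi(y)=\int_0^\infty\frac{e^{-\kappa v}\,\mathsf s}{(\mathsf s+y^{-1}\cosh\lambda v)^2}\,dv=\log y+O(1).$$
In either case $y^s\Phi(y)/K(y)\to c_*$, where $c_*>0$ does not depend on $(\lambda,\kappa)$. Since $L\Phi=\lambda^2\Phi''-\kappa\Phi'\ge0$, dividing (16) by $K(y)$ and letting $y\to\infty$ gives
$$\int_0^\infty x^{s-1}L\Phi\,dx=c_*.\tag{23}$$

**Step 3: the inner limit.** Take any sequence of parameters with $\eta\to0$. Pass to a subsequence along which $(\lambda/\eta,\kappa/\eta)\to(\hat\lambda,\hat\kappa)$. This limit is nonzero because $\eta=\lambda/\sqrt2+\kappa/2$.

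By Lemma 5, a further subsequence of $h(\eta\xi)/h(0)$ converges smoothly on compact subsets of $[0,\infty)$. By Lemma 6, the limit solves (22) with parameters $\hat\lambda,\hat\kappa$. By Step 2 it equals $\hat\Phi/\hat\Phi(0)$, where $\hat\Phi=\Phi_{\hat\lambda,\hat\kappa}$.

Now (20), (23) and dominated convergence give $I/m\to c_*/\hat\Phi(0)$. Also
$$\eta^s\Phi_{\lambda,\kappa}(0)=\Phi_{\lambda/\eta,\kappa/\eta}(0)\to\hat\Phi(0).$$
Therefore $I\,\Phi_{\lambda,\kappa}(0)/h(0)\to c_*$. This limit does not depend on the subsequence, so it holds as $\eta\to0$ in any manner.

Combining this with (21), we obtain
$$h(0)=\Big(\frac{A_0}{c_*}+o(1)\Big)\frac{\Phi_{\lambda,\kappa}(0)}{K(1/\eta)} .$$
Finally, $K(1/\eta)=\log(1/\eta)$ if $s=s'$, and $K(1/\eta)\to1/(s'-s)$ otherwise. Since $\Phi_{\lambda,\kappa}(0)$ is the integral in Theorem 2, the proof is complete. ∎
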